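# The Weyl–Hörmander calculus on an arbitrary nilpotent Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coré and Geller proved that the kernels of anisotropic Mikhlin symbols are closed under convolution on a homogeneous group. We treat every simply connected nilpotent Lie group and every slowly varying, temperate metric $g$ on the dual of its Lie algebra. The classes $S(m,g)$ form a calculus if and only if the Lie–Poisson tensor is bounded for $g$. In that case we obtain a full asymptotic expansion, $L^2$ boundedness and the Fefferman–Phong inequality. For multi-norm classes of type $\rho$, the criterion is a finite list of inequalities on the exponents.

## 1. Introduction

Let $\mathfrak g$ be a non-abelian real nilpotent Lie algebra of dimension $n$ and step $s$. The group $G$ is $\mathfrak g$ with the Campbell–Hausdorff product $xy=x+y+r(x,y)$. Put $\hat f(\xi)=\int e^{-i\xi(x)}f(x)\,dx$ and $\operatorname{Op}(a)f=\check a*f$, where $*$ is group convolution. For Schwartz functions on $\mathfrak g^*$, composition corresponds to
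$$a\#b(\xi)=(\check a*\check b)^\wedge(\xi)=\iint e^{-i\xi(xy)}\check a(x)\check b(y)\,dx\,dy .$$

### Previous results

- Coré and Geller [CG] proved that, on a homogeneous group, the classes $|\partial^\alpha a|\le C_\alpha(1+|\xi|)^{m-\sum d_j\alpha_j}$ compose under $\#$. Here the $d_j$ are the exponents of the automorphic dilations and $|\xi|$ is a homogeneous norm.
- Howe [Ho] and Manchon [Ma] treated the isotropic classes of type $\rho$ on nilpotent groups, where the threshold is $\rho=1/2$.
- Głowacki [G1, G2], extending Melin [Me], proved composition and $L^2$ theorems on homogeneous groups. His metrics are dominated by, and temperate with respect to, one fixed metric $\mathbf q$ built from the dilations. This is the broadest result for metrics in arbitrary step that I know of.
- Nagel, Ricci, Stein and Wainger [NRSW] proved composition and $L^p$ theorems for multi-norm classes on homogeneous groups, under a compatibility condition with the dilations.
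- On the Heisenberg group, $\#$ is a family of Moyal products, so Hörmander's general Weyl calculus [H, §18.4–18.6] is available. See also [Be].

The calculi of [FR, FRR] use operator-valued symbols on graded groups. Those classes, and $L^p$ theory, are not considered here.

### Metrics

For a Euclidean norm $q$ on $\mathfrak g$, let $B_q\subset\mathfrak g^*$ be the dual unit ball, and put
$$\mathcal A_q=\operatorname{conv}\{\operatorname{ad}x_1\cdots\operatorname{ad}x_k:\ k\ge1,\ q(x_j)\le1\}.$$
This set is compact, symmetric and closed under products. Its elements satisfy $A^s=0$. We write $\xi A$ for $\xi\circ A$.

A *metric* $g$ on an open set $\Omega\subset\mathfrak g^*$ is a family of Euclidean norms $|\cdot|_\xi$ on $\mathfrak g$, $\xi\in\Omega$, with dual norms $\|\cdot\|_\xi=g_\xi^{1/2}$. Let $B_\xi$ and $\mathcal A_\xi$ be the associated sets, and put
$$E_\xi=\{\xi A:A\in\mathcal A_\xi\}.$$
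Let $K(\xi,\eta)$ be the least $K\ge1$ with $K^{-1}|\cdot|_\xi\le|\cdot|_\eta\le K|\cdot|_\xi$. We consider three conditions, each required for all $\xi\in\Omega$.

**(S) Slow variation.** If $\eta\in\xi+C_0^{-1}B_\xi$, then $\eta\in\Omega$ and $K(\xi,\eta)\le C_0$.

**(T) Temperance.** If $\eta\in\xi+RE_\xi$ with $R\ge1$, then $\eta\in\Omega$ and $K(\xi,\eta)\le C_0R^{N_0}$.

**(U) Uncertainty principle.** $|\xi([x,y])|\le C_0|x|_\xi|y|_\xi$ for all $x,y\in\mathfrak g$.

A *weight* is a function $m>0$ on $\Omega$ such that $(m(\eta)/m(\xi))^{\pm1}$ obeys bounds of the form imposed on $K$ in (S) and (T). The space $S(m,g)\subset C^\infty(\Omega)$ is defined by the seminorms
$$|a|_{l,m}=\sup\{|\partial_{t_1}\cdots\partial_{t_j}a(\xi)|/m(\xi):\ \xi\in\Omega,\ j\le l,\ t_i\in B_\xi\}.$$
We write $|a|_l=|a|_{l,1}$. A sequence converges *weakly* if it is bounded in $S(m,g)$ and converges in $C^\infty(\Omega)$. The Planck function and Poisson bracket are
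$$h(\xi)=\sup_{|x|_\xi,|y|_\xi\le1}\big(|\xi([x,y])|+|[x,y]|_\xi\big),\qquad \{a,b\}(\xi)=\xi([da(\xi),db(\xi)]).$$

### New results

**Theorem 1.** *Assume (S) and (T). The following are equivalent.*

1. *(U) holds.*
2. *There are $C,l$ with $\sup_\Omega|a\#b|\le C|a|_l|b|_l$ for all $a,b\in C_c^\infty(\Omega)$.*
3. *For all weights $m_1,m_2$, the product $\#$ extends from $C_c^\infty(\Omega)$ to a continuous and weakly continuous bilinear map $S(m_1,g)\times S(m_2,g)\to S(m_1m_2,g)$.*

*In that case the extension is unique and associative, $h$ is a bounded weight, and for every $M\ge0$,*
$$a\#b-\sum_{j<M}P_j(a,b)\in S(m_1m_2h^M,g),\tag{1}$$
*continuously in $(a,b)$. The $P_j$ are bidifferential operators depending only on $\mathfrak g$, with $P_0(a,b)=ab$ and $P_1(a,b)=\frac i2\{a,b\}$.*

**Theorem 2.** *Assume (S), (T) and (U).*

1. *If symbols are extended by zero outside $\Omega$, then $\operatorname{Op}$ is a continuous $*$-homomorphism from $(S(1,g),\#)$ to the bounded operators on $L^2(G)$.*
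2. *If $0\le a\in S(h^{-2},g)$, then $\langle a\#u,u\rangle\ge-C|a|_{l,h^{-2}}\|u\|_2^2$ for all $u\in C_c^\infty(\Omega)$, with $C,l$ independent of $a$ and $u$.*

For explicit classes, fix any basis of $\mathfrak g$, with $[e_i,e_j]=\sum_k c_{ij}^ke_k$. Choose $\rho_j\in[0,1]$, and numbers $\gamma_{jk}\ge0$ with $\gamma_{jj}=1$ and $\gamma_{jk}\gamma_{kl}\le\gamma_{jl}$. For $\mathbf m\in\mathbb R^n$, define $S^{\mathbf m}\subset C^\infty(\mathfrak g^*)$ by
$$|\partial^\alpha a|\le C_\alpha\prod_j\omega_j^{\,m_j-\rho_j\alpha_j},\qquad \omega_j(\xi)=1+\sum_{k:\,\gamma_{jk}>0}|\xi_k|^{\gamma_{jk}}.$$
Let $\Psi^{\mathbf m}$ consist of the operators $f\mapsto(\check a_x*f)(x)$, where $x\mapsto a_x$ is smooth from $G$ to $S^{\mathbf m}$.

**Theorem 3.** *The product $\#$ on $C_c^\infty(\mathfrak g^*)$ is continuous for the topologies $S^{\mathbf m}\times S^{\mathbf m'}\to S^{\mathbf m+\mathbf m'}$, for all $\mathbf m,\mathbf m'$, if and only if*
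$$\rho_i\gamma_{ik}+\rho_j\gamma_{jk}\ge1\qquad\text{whenever }c_{ij}^k\ne0.\tag{2}$$
*Suppose (2) holds. Then Theorems 1 and 2 apply, each $\operatorname{Op}(a)$ preserves $\mathcal S(G)$, and $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\#b)$. If $A\in\Psi^{\mathbf m}$, and $B\in\Psi^{\mathbf m'}$ has a symbol compactly supported in $x$, then $AB\in\Psi^{\mathbf m+\mathbf m'}$ and $B^*\in\Psi^{\mathbf m'}$.*

### Comparison with earlier work

Take $\gamma_{jk}=d_j/d_k$ for arbitrary $d_j>0$. Then (2) reads
$$\rho_id_i+\rho_jd_j\ge d_k\qquad\text{whenever }c_{ij}^k\neq0 .$$
The main theorem of [CG] is the case $\rho_j\equiv1$, $d_k=d_i+d_j$. The isotropic threshold $1/2$ is the case $d_j\equiv1$, $\rho_j\equiv\rho$. General positive $\gamma$ with $\rho_j\equiv1$ gives the multi-norm classes of [NRSW].

For an example outside the earlier classes, take the filiform algebra $[e_1,e_j]=e_{j+1}$, $2\le j<n$, with $n\ge4$, $d_j\equiv1$ and $\rho=(1,0,\dots,0)$. Only $\partial_1$ gains decay, yet the symbols of order zero form an algebra of bounded operators.

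Głowacki's metric $\mathbf q$ satisfies (S) and (U). By Lemma 4(b) below, every slowly varying, $\mathbf q$-temperate metric $g\le\mathbf q$ therefore satisfies (T) and (U).

Hörmander's composition theorem is also a special case. Let $\Gamma$ be a Hörmander metric on $\mathbb R^{2d}$, and write points of the dual of the Heisenberg algebra as $(X,\lambda)$. Take $\Omega=\{0<\lambda<2\}$ and $g=\Gamma_X+d\lambda^2/(\lambda(2-\lambda))^2$. Then $E_\xi$ is $\lambda$ times the unit ball of $\Gamma_X^\sigma$, our three conditions follow from Hörmander's, and $\#$ is the Moyal product at $\lambda=1$.

### Method

The scheme of localizing to balls, estimating products of two pieces, and summing is that of Hörmander and Bony–Lerner [BL]. The difficulty here is that the phase has high degree, while (T) gives information only along $E_\xi$. That set is degenerate and need not vary slowly. The new step is to subdivide each ball along the lower central series, at a scale that is a small power of the decay sought (Lemma 6).

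## 2. Geometry

In §§2–4 and §6 we assume (S), (T) and (U). The constants $C,N,l$ may change from line to line. They depend only on $n$, $s$, the constants of the metric and weights, and the orders of differentiation and decay under discussion.

We use the following consequence of the Jacobi identity.

**(J)** A Lie monomial of degree $k\ge2$, with one argument $X$ singled out, is a sum of at most $2^k$ terms $\pm\operatorname{ad}y_1\cdots\operatorname{ad}y_{k-1}X$, where the $y_j$ are the other arguments in some order.

Also, for $K\ge1$,
$$q'\le Kq\quad\Longrightarrow\quad\mathcal A_q\subset K^s\mathcal A_{q'}.\tag{3}$$

**Lemma 4.**

(a) *For any metric, if $\eta\in\xi+RE_\xi$ and $|\cdot|_\eta\le K|\cdot|_\xi$ with $R,K\ge1$, then $\xi\in\eta+s(RK)^sE_\eta$.*

(b) *(S) and (U) imply $h\le C$ and $E_\xi\subset CB_\xi$.*

(c) *$h$ is a weight.*

*Proof.* (a) Write $\eta=\xi(1+RA)$ with $A\in\mathcal A_\xi$. Then $\xi=\eta+\sum_{k=1}^{s-1}(-R)^k\eta A^k$, and (3) applies to each $A^k$.

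(b) Apply (U) at $\xi$ and at $\xi+t$, for $t\in C_0^{-1}B_\xi$, and subtract. This gives $|t([x,y])|\le C|x|_\xi|y|_\xi$, hence $|[x,y]|_\xi\le C|x|_\xi|y|_\xi$. Both claims follow.

(c) For all $\xi,\eta\in\Omega$ we have $h(\eta)\le K(\xi,\eta)^3(1+\|\eta-\xi\|_\xi)h(\xi)$. Use this, the same inequality with $\xi,\eta$ exchanged, and (b). ∎

By (S) and the standard covering construction [H, §1.4], there are $0<\varepsilon<1/(2C_0)$ and points $\xi_\nu\in\Omega$ with the following properties. Put
$$U_\nu=\xi_\nu+\varepsilon B_{\xi_\nu},\qquad U_\nu^*=\xi_\nu+2\varepsilon B_{\xi_\nu}.$$
The $U_\nu^*$ are locally finite in $\Omega$ and have bounded overlap. There are nonnegative $\psi_\nu,\chi_\nu\in C_c^\infty(U_\nu)$, uniformly bounded in $S(1,g)$, with $\sum\psi_\nu^2=1$ and $\chi_\nu\psi_\nu=\psi_\nu$.

For $a\in S(m,g)$ put $a_\nu=\psi_\nu^2a$. The partial sums of $\sum a_\nu$, called the *truncations* of $a$, converge weakly to $a$.

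Write $|\cdot|_\nu$ and $\|\cdot\|_\nu$ for the norms at $\xi_\nu$, and $K_{\nu\kappa}=K(\xi_\nu,\xi_\kappa)$. Define
$$\delta_{\nu\kappa}=K_{\nu\kappa}+\|\xi_\nu-\xi_\kappa\|_\nu+\|\xi_\nu-\xi_\kappa\|_\kappa,$$
$$R_\nu(\xi)=\inf\{R\ge1:(\xi+RE_\xi)\cap U_\nu^*\ne\emptyset\}.$$
Set $R_\nu(\xi)=\infty$ if there is no such $R$ or if $\xi\notin\Omega$. For $\xi\in\Omega$ and any weight $m$,
$$K(\xi,\xi_\nu)+m(\xi_\nu)/m(\xi)\le CR_\nu(\xi)^N.\tag{4}$$

**Lemma 5.** *For large $k$, $\ \sup_\xi\sum_\nu R_\nu(\xi)^{-k}<\infty$ and $\sup_\nu\sum_\kappa\delta_{\nu\kappa}^{-k}<\infty$.*

*Proof.* Suppose $R_\nu(\xi)\le R$. By (4) and Lemma 4(b), $U_\nu^*$ lies in $\xi+CR^NB_\xi$ and contains a translate of $C^{-1}R^{-N}B_\xi$. By bounded overlap and comparison of volumes, the number of such $\nu$ is at most polynomial in $R$. The same argument, with $\xi=\xi_\nu$, counts the $\kappa$ with $\delta_{\nu\kappa}\le R$. ∎

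Let $\mathfrak g_1=\mathfrak g$ and $\mathfrak g_{j+1}=[\mathfrak g,\mathfrak g_j]$. Decompose $x=\sum x_j$, where $x_j\in\mathfrak g_j$ is $|\cdot|_\nu$-orthogonal to $\mathfrak g_{j+1}$. For $\lambda\ge1$ put
$$q_{\nu,\lambda}(x)^2=\sum_j\lambda^{-2j}|x_j|_\nu^2,\qquad\text{so that}\qquad\lambda^{-s}|\cdot|_\nu\le q_{\nu,\lambda}\le\lambda^{-1}|\cdot|_\nu .$$
Since $[\mathfrak g_j,\mathfrak g_k]\subset\mathfrak g_{j+k}$ and $h\le C$, there is a constant $L\ge1$ such that all these norms satisfy
$$q([x,y])\le Lq(x)q(y).\tag{5}$$
Call a Euclidean norm *good* if it satisfies (5). Call it *$(\nu,\lambda)$-adapted* if it is good and
$$\lambda^{-s-1}|\cdot|_\nu\le q\le\lambda^{-1/2}|\cdot|_\nu .$$
Thus $q_{\nu,\lambda}$ is $(\kappa,\lambda)$-adapted whenever $K_{\nu\kappa}\le\lambda^{1/2}$. Finally, define the symmetric convex body
$$W(\eta,q)=B_q+\eta\mathcal A_q .$$

**Lemma 6.** *There are $\lambda_0\ge2$ and $N_1\ge1$ with the following property. Let $\lambda\ge\lambda_0$ and $\mu=\lambda^{1/(4s)}$. Let $q$ be $(\nu,\lambda)$-adapted and $\eta\in U_\nu$. Then every $\theta\in\eta+\mu W(\eta,q)$ lies in $\Omega$ and satisfies*
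$$K(\theta,\xi_\nu)\le\lambda^{N_1},\qquad R_\nu(\theta)\le\lambda^{N_1}.$$

*Proof.* Write $\theta=\eta+\mu t+\mu\eta A$ with $t\in B_q$ and $A\in\mathcal A_q$. Then
$$\theta=\eta'(1+\mu A),\qquad\eta'=\eta+\mu t(1+\mu A)^{-1}.$$
The $q$-operator norm of $A$ is at most $L^s$, and $A^s=0$. Hence
$$\eta'-\eta\in C\mu^sB_q\subset C\lambda^{-1/4}B_{\xi_\nu}.$$
So $\eta'\in U_\nu^*$ if $\lambda_0$ is large. It follows that $|\cdot|_{\eta'}\le C_0\lambda^{s+1}q$, and (3) gives $\theta\in\eta'+\lambda^NE_{\eta'}$. Now (T) and (S) give $\theta\in\Omega$ and the first bound. Lemma 4(a) gives the second. ∎

## 3. Products of localized symbols

An *$(\eta,q)$-bump* is a smooth function supported in $\eta+B_q$. Let $[a]_l$ be its $C^l$ norm in coordinates dual to a $q$-orthonormal basis. The measure $\check a(x)\,dx$ does not depend on the normalization of Lebesgue measure, so we may estimate it in these coordinates.

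**Lemma 7.** *Let $q,q'$ be good. Let $a$ be an $(\eta,q)$-bump and $b$ a $(\zeta,q')$-bump. Put $W=W(\eta,q)$ and $W'=W(\zeta,q')$, and let $\mu\ge1$. For every $k$ there are $C,l$ such that:*

(i) *$\|\check a*\check b\|_1\le C[a]_l[b]_l$.*

(ii) *If $\eta-\zeta\notin\mu(W+W')$, then $\|\check a*\check b\|_1\le C\mu^{-k}[a]_l[b]_l$.*

(iii) *If $q=q'$ and $\xi\notin(\eta+\mu W)\cap(\zeta+\mu W')$, then $|a\#b(\xi)|\le C\mu^{-k}[a]_l[b]_l$.*

*Proof.* Write $\check a(x)=e^{i\eta(x)}f(x)$. In $q$-orthonormal coordinates, each Schwartz seminorm of $f$ is at most $C[a]_l$ for some $l$. The same holds for $b$ with $\zeta,q'$. This proves (i).

The support function of $W$ is $w(X)=q(X)+\sup_{A\in\mathcal A_q}|\eta(AX)|$. Let $w'$ be that of $W'$. Let $Q$ be a fixed noncommutative polynomial without constant term. If $w(X)\le1$, then the polynomials
$$Q(\operatorname{ad}x,\operatorname{ad}y)X\qquad\text{and}\qquad\eta\big(Q(\operatorname{ad}x,\operatorname{ad}y)X\big)\tag{6}$$
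are uniformly bounded for $q(x),q(y)\le1$. They therefore have uniformly bounded coefficients in $q$-orthonormal coordinates.

(ii) By separation, there is $X$ with $w(X)+w'(X)=1$ and $(\eta-\zeta)(X)>\mu$. Let $X^L$ and $X^R$ be the corresponding left and right invariant vector fields. They satisfy $(X^Lu)*v=u*(X^Rv)$. With $T=X^L-i\eta(X)$ and $T'=X^R-i\zeta(X)$, this gives
$$\big(i(\eta-\zeta)(X)\big)^k\,\check a*\check b=\sum_{j=0}^k\binom kj\big((-T)^j\check a\big)*\big(T'^{\,k-j}\check b\big).$$
The value of $X^L$ at $x$ is $X+Q(\operatorname{ad}x)X$, for a universal $Q$ without constant term. Thus
$$T(e^{i\eta}f)=e^{i\eta}\big(X^Lf+i\eta(Q(\operatorname{ad}x)X)f\big).$$
By (6), the operator acting on $f$ has polynomial coefficients of bounded degree and size. Hence $\|T^j\check a\|_1\le C[a]_l$. Likewise $\|T'^{\,j}\check b\|_1\le C[b]_l$, using $q'$-orthonormal coordinates. Young's inequality gives (ii).

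(iii) Suppose $\xi-\eta\notin\mu W$. Choose $X$ with $w(X)=1$ and $(\xi-\eta)(X)>\mu$. We have
$$a\#b(\xi)=\iint e^{-i(\xi-\eta)(z)}F(z,y)\,e^{-i\eta(y)}\check b(y)\,dz\,dy,\qquad F(z,y)=e^{i\eta(r(z,-y))}f(zy^{-1}).$$
Let $\partial_X$ act in $z$. By (J), $\partial_Xr(z,-y)=Q(\operatorname{ad}z,\operatorname{ad}y)X$ for a universal $Q$ without constant term. So (6) and $q(X)\le1$ give
$$|\partial_X^kF(z,y)|\le C(1+q(z)+q(y))^N\sum_{|\alpha|\le k}|(\partial^\alpha f)(zy^{-1})| .$$
Integrate by parts $k$ times and substitute $z=xy$. By (5), $q(xy)\le C(1+q(x)+q(y))^s$, so the resulting integral is at most $C[a]_l[b]_l$.

If instead $\xi-\zeta\notin\mu W'$, argue in the same way from $\check a*\check b(z)=\int\check a(x)\check b(x^{-1}z)\,dx$. ∎

**Proposition 8.** *For every $k$ there are $C,l$ such that, for all $a\in C_c^\infty(U_\nu)$, $b\in C_c^\infty(U_\kappa)$ and $\xi\in\mathfrak g^*$,*
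$$\|\check a*\check b\|_1\le C\delta_{\nu\kappa}^{-k}|a|_l|b|_l,\tag{7}$$
$$|a\#b(\xi)|\le CR_\nu(\xi)^{-k}R_\kappa(\xi)^{-k}|a|_l|b|_l.\tag{8}$$
*In particular, $a\#b$ vanishes outside $\Omega$.*

*Proof.* Normalize $|a|_l,|b|_l\le1$, with $l$ sufficiently large.

*Subdivision.* Let $q$ be $(\nu,\lambda)$-adapted, so that $\lambda^{-s-1}B_{\xi_\nu}\subset B_q\subset B_{\xi_\nu}$. Apply a fixed lattice partition of unity, with supports of diameter at most $1$, in coordinates dual to a $q$-orthonormal basis. This splits $a$ into at most $C\lambda^{n(s+1)}$ pieces. Each piece is an $(\eta,q)$-bump with $\eta\in U_\nu$ and $[\,\cdot\,]_l\le C$. We split $b$ in the same way.

Since $\mu=\lambda^{1/(4s)}$, a gain of arbitrary powers of $\mu$ for each pair of pieces yields a gain of arbitrary powers of $\lambda$ for their sum.

*Proof of (7).* Write $K=K_{\nu\kappa}$. We first show
$$\|\check a*\check b\|_1\le CK^{-k}.\tag{9}$$
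Put $\lambda=K^{1/(3N_1)}$. If $\lambda<\lambda_0$, use Lemma 7(i). Otherwise subdivide $a$ using $q=q_{\nu,\lambda}$, and $b$ using $q'=q_{\kappa,\lambda}$.

For each pair of pieces, the sets $\eta+\mu W$ and $\zeta+\mu W'$ are disjoint. Indeed, by Lemma 6 a common point $\theta$ would give
$$K\le K(\xi_\nu,\theta)K(\theta,\xi_\kappa)\le\lambda^{2N_1}<K.$$
So Lemma 7(ii) applies to every pair, and (9) follows.

Next apply Lemma 7(i) and (ii) without subdivision, with centres $\xi_\nu,\xi_\kappa$ and norms $|\cdot|_\nu,|\cdot|_\kappa$. By Lemma 4(b), $W+W'\subset CKB_{\xi_\nu}$. With $d=\|\xi_\nu-\xi_\kappa\|_\nu$, we get $\|\check a*\check b\|_1\le C(1+d/K)^{-k}$. Since $\delta_{\nu\kappa}\le2K^2(1+d/K)$ and $k$ is arbitrary, this estimate and (9) give (7).

*Proof of (8).* By Lemma 7(i), it suffices to show that $|a\#b(\xi)|\le C\lambda^{-k}$ whenever
$$\lambda\ge\lambda_0\qquad\text{and}\qquad\max(R_\nu(\xi),R_\kappa(\xi))>\lambda^{N_1}.$$
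When the maximum is infinite, one then lets $\lambda\to\infty$.

If $K>\lambda^{1/2}$, use (9). Otherwise the single norm $q=q_{\nu,\lambda}$ is both $(\nu,\lambda)$-adapted and $(\kappa,\lambda)$-adapted. Use it to subdivide both $a$ and $b$. By Lemma 6, for no pair of pieces does $\xi$ lie in both $\eta+\mu W$ and $\zeta+\mu W'$. Lemma 7(iii) finishes the proof. ∎

## 4. Composition and $L^2$ boundedness

**Proof that (U) implies statement 3 and the final assertions of Theorem 1.** For $0\le\tau\le1$, let $\#_\tau$ be the product associated with the bracket $\tau[\cdot,\cdot]$. The group law is
$$x\cdot_\tau y=x+y+\sum_{k=2}^s\tau^{k-1}r_k(x,y),$$
where $r_k$ is the part of $r$ of degree $k$. This change shrinks the sets $E_\xi$. It therefore preserves (S), (T) and (U) with the same constants, and can only increase $R_\nu$. So (8) holds for $\#_\tau$, uniformly in $\tau$.

Fix $\xi\in\Omega$ and use coordinates orthonormal for $|\cdot|_\xi$. The polynomials $r_k$ and $\xi(r_k)$ have coefficients $O(h(\xi)^{k-1})$. Since $h\le C$, the polynomials
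$$\partial_\tau^p\,t(x\cdot_\tau y)\quad(p\ge0,\ t\in B_\xi),\qquad\partial_\tau^p\,\xi(x\cdot_\tau y)\quad(p\ge1)$$
have coefficients $O(h(\xi)^p)$. Consequently, for $t_1,\dots,t_j\in B_\xi$, applying $\partial_{t_1}\cdots\partial_{t_j}\partial_\tau^M$ to $e^{-i\xi(x\cdot_\tau y)}$ multiplies it by a polynomial in $(x,y)$ of bounded degree, with coefficients $O(h(\xi)^M)$.

Let $a\in S(m_1,g)$ and $b\in S(m_2,g)$. The same derivative of $a_\nu\#_\tau b_\kappa$ at $\xi$ is thus a combination of boundedly many terms $(\partial^\alpha a_\nu\#_\tau\partial^\beta b_\kappa)(\xi)$, with coefficients $O(h(\xi)^M)$. Moreover,
$$|\partial^\alpha a_\nu|_l\le CK(\xi,\xi_\nu)^{|\alpha|}m_1(\xi_\nu)|a|_{l+|\alpha|,m_1},$$
and similarly for $b_\kappa$. By (4) and (8), for every $k$,
$$|\partial_{t_1}\cdots\partial_{t_j}\partial_\tau^M(a_\nu\#_\tau b_\kappa)(\xi)|\le C\,\frac{(m_1m_2h^M)(\xi)}{R_\nu(\xi)^kR_\kappa(\xi)^k}\,|a|_{l,m_1}|b|_{l,m_2}.\tag{10}$$

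Define $a\#_\tau b=\sum_{\nu,\kappa}a_\nu\#_\tau b_\kappa$. By (10) and Lemma 5, this series and all its derivatives converge absolutely at each point, with locally bounded partial sums. So it converges in $C^\infty(\Omega\times[0,1])$. It also follows that $(a,b)\mapsto\partial_\tau^M(a\#_\tau b)$ is continuous into $S(m_1m_2h^M,g)$, uniformly in $\tau$. Dominated convergence in the series gives weak continuity. Uniqueness follows by truncation.

Put $P_j(a,b)=\frac1{j!}\partial_\tau^j(a\#_\tau b)|_{\tau=0}$. These operators are bidifferential because $\#_0$ is the pointwise product. Since $r_2=\frac12[x,y]$, we get $P_1(a,b)=\frac i2\{a,b\}$. Taylor's formula in $\tau$ gives (1).

For associativity, let $a,b,c\in C_c^\infty(\Omega)$. The Schwartz function $a\#b$ vanishes outside $\Omega$, so its truncations converge to it both weakly and in $L^2(\mathfrak g^*)$. By Young's inequality, the extended product $(a\#b)\#c$ equals $(\check a*\check b*\check c)^\wedge$. The same holds for $a\#(b\#c)$. Weak continuity gives the general case. ∎

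**Proof of Theorem 2(1).** Let $a\in S(1,g)$ and $T_\nu=\operatorname{Op}(a_\nu)$. Then $T_\nu^*=\operatorname{Op}(\bar a_\nu)$, and (7) gives
$$\|T_\nu^*T_\kappa\|+\|T_\nu T_\kappa^*\|\le C\delta_{\nu\kappa}^{-2k}|a|_l^2 .$$
By Lemma 5 and the Cotlar–Stein lemma, $\sum T_\nu$ converges strongly, and its partial sums have norm at most $C|a|_l$. The truncations converge to $a$ boundedly and pointwise on $\mathfrak g^*$, hence in $\mathcal S'$. So the strong limit is $\operatorname{Op}(a)$.

The identities $\operatorname{Op}(a)^*=\operatorname{Op}(\bar a)$ and $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\#b)$ hold for truncations. They pass to the limit, because the $\#$-products of the truncations also converge boundedly and pointwise. ∎

## 5. Necessity of the uncertainty principle

In Theorem 1, statement 3 clearly implies statement 2. Assume (S), (T) and statement 2, and suppose that (U) fails. Then there is a sequence of points $\xi\in\Omega$ and vectors $x,y$ with
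$$|x|_\xi=|y|_\xi=1,\qquad|\xi([x,y])|\to\infty.$$
We suppress the index and pass to subsequences freely. Put $\phi(u,v)=\xi(r(u,v))$, and let $p$ be the support function of $E_\xi$. By (J), a Lie monomial $Z$ in $u_1,\dots,u_k$, with $k\ge2$, satisfies
$$|\xi(Z)|\le Cp(u_j)\prod_{i\ne j}|u_i|_\xi\qquad\text{for each }j.\tag{11}$$

**Step 1: a cutoff.** By John's theorem and diagonalization, there are $|\cdot|_\xi$-orthonormal coordinates and numbers $\sigma_j\ge0$ such that
$$\sum\sigma_j^2u_j^2\le p(u)^2\le n\sum\sigma_j^2u_j^2 .$$
We may assume that there are a fixed index set $J$ and a fixed $\sigma>0$ with $\sigma_j\to0$ for $j\in J$ and $\sigma_j\ge\sigma$ for $j\notin J$.

Let $R\ge\max(1,1/\sigma)$. Put $\ell_j=R\sigma_j$ for $j\notin J$, and $\ell_j=c_R$ for $j\in J$, where $c_R>0$ is small. The part of the box $\{|t_j|\le\ell_j\}$ in the directions $j\notin J$ lies in $nRE_\xi$. By (T) and then (S), we can choose $c_R$ so that $\xi+t\in\Omega$ and $K(\xi,\xi+t)\le C_R$ on the whole box.

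Fix $\chi_0\in C_c^\infty((-1,1)^n)$ with $\chi_0(0)=1$. Put $\Lambda=\operatorname{diag}(1/\ell_j)$ and $\chi(\xi+t)=\chi_0(t\Lambda)$. Then $|\chi|_l\le C_{R,l}$.

Apply (11) to monomials in the columns of $\Lambda$. A monomial involving an index in $J$ contributes $o(1)$. Every other monomial contributes $O(1/R)$, with a constant independent of $R$. Therefore
$$I:=\iint e^{-i\phi(\Lambda u,\Lambda v)}\check\chi_0(u)\check\chi_0(v)\,du\,dv=1+O(1/R)+o(1).$$
Fix $R$ so that $|I|\ge1/2$ eventually.

**Step 2: a limiting phase.** Choose $\epsilon>0$ so that the largest coefficient of the polynomial $(\alpha,\beta)\mapsto\phi(\epsilon\alpha x,\epsilon\beta y)$ on $\mathbb R^2$ has modulus $1$. The coefficient of $\alpha\beta$ is $\epsilon^2\xi([x,y])/2$, so $\epsilon\to0$. We may assume that these polynomials converge to a real polynomial $\Phi\neq0$. It vanishes on both axes.

Fix $f_1,f_2\in\mathcal S(\mathbb R)$, and set
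$$a(\xi+t)=\chi(\xi+t)\hat f_1(\epsilon t(x)),\qquad b(\xi+t)=\chi(\xi+t)\hat f_2(\epsilon t(y)).$$
Each derivative falling on $\hat f_1$ produces a factor $O(\epsilon)$. Hence $\limsup|a|_l\le C\|\hat f_1\|_\infty$, and likewise for $b$. On the other hand,
$$a\#b(\xi)=\int e^{-i\phi(\epsilon\alpha x+\Lambda u,\ \epsilon\beta y+\Lambda v)}f_1(\alpha)f_2(\beta)\check\chi_0(u)\check\chi_0(v)\,d\alpha\,d\beta\,du\,dv .$$
The columns of $\Lambda$ are bounded for both $p$ and $|\cdot|_\xi$. By (11), every monomial containing both such a column and one of $\epsilon x,\epsilon y$ contributes $O(\epsilon)$. The phase is therefore $\Phi(\alpha,\beta)+\phi(\Lambda u,\Lambda v)+o(1)$, pointwise. Dominated convergence, the bound $|I|\ge1/2$, and statement 2 give
$$\Big|\iint e^{-i\Phi(\alpha,\beta)}f_1(\alpha)f_2(\beta)\,d\alpha\,d\beta\Big|\le C\|\hat f_1\|_\infty\|\hat f_2\|_\infty,\tag{12}$$
with $C$ independent of $f_1,f_2$.

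**Step 3: the contradiction.** Let $f_2$ run through an approximate identity at $\beta$. By (12) and the Riesz representation theorem, $e^{-i\Phi(\cdot,\beta)}$ is the Fourier transform of a finite measure. It is therefore uniformly continuous, so the polynomial $\Phi(\cdot,\beta)$ is affine. The same holds in the other variable. Thus $\Phi=c\alpha\beta$ with $c\ne0$.

The left side of (12) is now $|\int f_1(\alpha)\hat f_2(c\alpha)\,d\alpha|$. Taking the supremum over $f_2$ gives $\|f_1\|_1\le C\|\hat f_1\|_\infty$. This fails for $f_1(\alpha)=e^{-(1+iT)\alpha^2}$ as $T\to\infty$. Theorem 1 is proved. ∎

## 6. The Fefferman–Phong inequality

We use the Euclidean Fefferman–Phong inequality [FP; H, §18.6] in the following form. If $0<\hbar\le1$, $p\ge0$ on $\mathbb R^{2n}$, and $|\partial_z^\alpha\partial_\zeta^\beta p|\le C_{\alpha\beta}\hbar^{|\alpha|}$, then the Weyl quantization of $p$ is at least $-C\hbar^2$. The constant $C$ depends only on $n$ and finitely many $C_{\alpha\beta}$.

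**Lemma 9.** *If $0\le b\in C_c^\infty(U_\nu)$, then $\operatorname{Op}(b)\ge-Ch(\xi_\nu)^2|b|_l$.*

*Proof.* Normalize $|b|_l\le1$. Write $\eta=\xi_\nu$, $\hbar=h(\eta)$, $|\cdot|=|\cdot|_\nu$ and $T=\operatorname{Op}(b)$, and use orthonormal coordinates. Then $\check b=e^{i\eta}f$, with bounds on as many Schwartz seminorms of $f$ as we need. Since $\|T\|\le C$, we may assume $\hbar\le1$. Every Lie monomial $Z$ in $u_1,\dots,u_k$, with $k\ge2$, satisfies
$$|Z|+|\eta(Z)|\le\hbar^{k-1}\prod|u_j| .\tag{13}$$
In particular, $|xw-w|\le C|x|$ when $x$ and $w$ have size $O(1/\hbar)$.

*Localization.* Fix a real $\theta_0\in C_c^\infty(\mathbb R^n)$ with $\|\theta_0\|_2=1$. Put $\theta(x)=\theta_0(\hbar x)$ and $\theta_w(x)=\theta(xw)$. The operator $\hbar^n\int\theta_wT\theta_w\,dw$ is convolution with $\Theta\check b$, where $\Theta(x)=\hbar^n\int\theta(xw)\theta(w)\,dw$. We have
$$0\le1-\Theta(x)=\tfrac12\hbar^n\int|\theta(xw)-\theta(w)|^2dw\le C\hbar^2|x|^2 .$$
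The last bound follows from (13) when $|x|\le1/\hbar$, and is trivial otherwise. So this operator differs from $T$ by $O(\hbar^2)$ in norm.

It now suffices to prove $\theta T\theta\ge-C\hbar^2$. Indeed, $T$ commutes with right translations, so this bound implies $\theta_wT\theta_w\ge-C\hbar^2\mathbf 1_{\operatorname{supp}\theta_w}$. Moreover, $\hbar^n\int\mathbf 1_{\operatorname{supp}\theta_w}\,dw\le C$.

*Comparison with a Weyl operator.* The kernel of $\theta T\theta$ is $\theta(x)\theta(y)\check b(xy^{-1})$. Write $x=z+v/2$ and $y=z-v/2$. Changing $v$ to $-v$ inverts $xy^{-1}$, so $xy^{-1}$ is odd in $v$. Thus
$$xy^{-1}=J(z)v+\varrho(z,v),$$
where $J(z)$ is a polynomial in $\operatorname{ad}z$ with constant term $1$, and each monomial in $\varrho$ has degree at least $3$ in $v$. We have $\det J=1$. By (13), $J(z)^{\pm1}$ and $\eta J(z)-\eta$ are polynomials in $\hbar z$ with bounded coefficients.

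We claim that
$$|\theta(x)\theta(y)\check b(xy^{-1})-\theta(z)^2\check b(J(z)v)|\le C\hbar^2(1+|v|)^{-n-1}.\tag{14}$$
Both terms vanish unless $|z|\le C/\hbar$.

If $|v|\le\hbar^{-1/2}$, then (13) gives $|\varrho|+|\eta(\varrho)|\le C\hbar^2|v|^3\le C$. Also $\theta(x)\theta(y)=\theta(z)^2+O(\hbar^2|v|^2)$. The mean value theorem, applied to $f$, gives (14).

If $|v|>\hbar^{-1/2}$, note that $|v|\le C|J(z)v|$, and that $|v|\le C|xy^{-1}|$ for $x,y\in\operatorname{supp}\theta$. Each term is then $O((1+|v|)^{-n-5})$, which gives (14).

By (14) and Schur's test, $\theta T\theta$ differs by $O(\hbar^2)$ from the operator with kernel $\theta(z)^2\check b(J(z)v)$. The Weyl symbol of that operator is
$$p(z,\zeta)=\theta(z)^2\,b(\zeta J(z)^{-1})=\theta(z)^2\,\hat f\big((\zeta-\eta J(z))J(z)^{-1}\big)\ge0 .$$
On its support, $\hbar z$ and $\zeta-\eta J(z)$ are bounded. Hence $|\partial_z^\alpha\partial_\zeta^\beta p|\le C\hbar^{|\alpha|}$ for $|\alpha|+|\beta|\le l$, and the Euclidean inequality applies. ∎

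**Proof of Theorem 2(2).** By weak continuity we may assume that $a$ has compact support in $\Omega$. Normalize $|a|_{l,h^{-2}}\le1$. All sums below run over the finitely many $\nu$ for which $U_\nu$ meets $\operatorname{supp}a$. Lemma 9 gives $\operatorname{Op}(\chi_\nu a)\ge-C$.

Take independent random signs $\epsilon_\nu,\epsilon_\nu'$, and put
$$b_1=\sum\epsilon_\nu\psi_\nu,\qquad b_2=\sum\epsilon_\nu\epsilon'_\nu\chi_\nu a,\qquad b_3=\sum\epsilon_\nu'\psi_\nu .$$
Uniformly in the signs, $b_1,b_3$ are bounded in $S(1,g)$ and $b_2$ is bounded in $S(h^{-2},g)$. By (1) and Theorem 2(1), the symbol
$$b_1\#b_2\#b_3-b_1b_2b_3-\tfrac i2\big(\{b_1,b_2\}b_3+\{b_1b_2,b_3\}\big)$$
defines an operator of norm at most $C$.

Averaging over the signs retains only terms with three equal indices. The Poisson brackets then cancel, because $\{\psi,c\}\psi+\{\psi c,\psi\}=0$. Thus
$$\Big\|\operatorname{Op}(a)-\sum\operatorname{Op}(\psi_\nu)\operatorname{Op}(\chi_\nu a)\operatorname{Op}(\psi_\nu)\Big\|\le C .$$
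Finally,
$$\sum\|\operatorname{Op}(\psi_\nu)f\|_2^2=\mathbb E\|\operatorname{Op}(b_1)f\|_2^2\le C\|f\|_2^2 .$$
Hence $\operatorname{Op}(a)\ge-C$, and Plancherel's theorem gives the stated inequality. ∎

## 7. Proof of Theorem 3

Take $\Omega=\mathfrak g^*$, and set
$$|x|_\xi^2=\sum\omega_j(\xi)^{2\rho_j}x_j^2,\qquad(|x|'_\xi)^2=\sum\omega_j(\xi)^2x_j^2 .$$
Let $g$ be the first of these metrics, so that $S^{\mathbf m}=S(\prod\omega_j^{m_j},g)$. Let $B_\xi'\supset B_\xi$ be the dual ball of the second.

The assumption on $\gamma$ gives $\omega_k^{\gamma_{jk}}\le C\omega_j$. Thus, for $\eta\in\xi+RB'_\xi$ and $\gamma_{jk}>0$, we have $|\eta_k-\xi_k|^{\gamma_{jk}}\le CR^{\gamma_{jk}}\omega_j(\xi)$. For such $\eta$ it follows that
$$\omega_j(\eta)\asymp\omega_j(\xi)\quad(R\text{ small}),\qquad\omega_j(\eta)\le CR^N\omega_j(\xi)\quad(R\ge1).\tag{15}$$
In particular, (S) holds.

**Step 1: (U) is equivalent to (2).** If (2) holds, then $|\xi_k|\le\omega_i^{\rho_i}\omega_j^{\rho_j}$ whenever $c_{ij}^k\ne0$, which gives (U). Conversely, test (U) with $x=e_i$, $y=e_j$ and $\xi=te_k^*$, and let $t\to\infty$.

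**Step 2: a sufficient condition for (T).** Suppose
$$|\xi([x,y])|\le C|x|'_\xi|y|_\xi .\tag{16}$$
Apply this at $\xi$ and at $\xi+t$, with $t$ in a small multiple of $B_\xi'$. Subtracting and using (15) gives $|[x,y]|_\xi'\le C|x|'_\xi|y|_\xi$. Together with (16), this yields $E_\xi\subset CB_\xi'$.

Now let $\eta\in\xi+RE_\xi$ with $R\ge1$. By (15), $\omega_j(\eta)\le CR^N\omega_j(\xi)$ for all $j$. Lemma 4(a) then gives $\xi\in\eta+CR^{N'}E_\eta$, so the reverse inequalities also hold, with a larger exponent. Hence (16) implies (T), and it makes each $\omega_j$ a weight.

**Step 3: sufficiency.** If (2) holds, then so do (U), (16) and (T). Theorems 1 and 2 therefore apply. Since $\mathcal S=\bigcap_{\mathbf m}S^{\mathbf m}$, we have $S^{\mathbf m}\#\mathcal S\subset\mathcal S$. Truncations converge in $\mathcal S'$, so $(\operatorname{Op}(a)f)^\wedge=a\#\hat f$ for $f\in\mathcal S$. Associativity gives $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\#b)$.

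**Step 4: necessity.** Assume the stated continuity. The coordinate function $\xi_j$ belongs to $S(\omega_j,g)$. Its truncations are bounded there and converge to it in $\mathcal S'$.

The vector field $X^R-X^L$ has the value $[X,x]$ at $x$. Taking Fourier transforms gives the exact identity $\xi_j\#b-b\#\xi_j=i\{\xi_j,b\}$ for $b\in C_c^\infty$. The assumed continuity thus yields
$$|\xi([e_j,db(\xi)])|\le C\omega_j(\xi)|b|_l .$$
By (S), for any $\xi$ and any $y$ with $|y|_\xi\le1$, there is $b\in C_c^\infty$ with $db(\xi)=y$ and $|b|_l\le C$. This proves (16), and hence (T). Theorem 1 now gives (U), and Step 1 gives (2).

**Step 5: variable coefficients.** Let $A$ and $B$ have symbols $a_x$ and $b_x$. Fourier inversion in $y$ gives
$$b_{y^{-1}x}=\int e^{i\theta(y)}b_{x,\theta}\,d\theta .$$
Since $b$ has compact support in $x$, the symbols $b_{x,\theta}$ and all their $x$-derivatives decrease rapidly in $\theta$ in $S^{\mathbf m'}$, locally uniformly in $x$. Insert this expansion into the distributional formulas
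$$ABf(x)=\int\check a_x(y)(\check b_{y^{-1}x}*f)(y^{-1}x)\,dy,\qquad B^*f(x)=\int(\bar b_{y^{-1}x})^\vee(y)f(y^{-1}x)\,dy .$$
The symbols of $AB$ and $B^*$ are then, respectively,
$$\int a_x(\cdot-\theta)\,\#\,b_{x,\theta}\,d\theta\qquad\text{and}\qquad\int\overline{b_{x,\theta}}(\cdot+\theta)\,d\theta .$$
Because $\omega_j(\xi\pm\theta)\le C\omega_j(\xi)\omega_j(\theta)$, translation by $\theta$ increases each symbol seminorm at most polynomially. By Theorem 1, the two integrals converge with all their $x$-derivatives in $S^{\mathbf m+\mathbf m'}$ and $S^{\mathbf m'}$ respectively. ∎
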